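\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dir}{\mathcal{D}_{\C\setminus\gamma}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the limit theorems for Coulomb gases on a Jordan curve in an external potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Johansson and Wolfs determined, up to $o(1)$, the free energy of a Coulomb gas on a Jordan curve in a one-cut potential at any inverse temperature $\beta>0$. We give a short and elementary proof of their theorem. The normalized partition function is an exponential moment of a quadratic form in the power sums of the circular $\beta$-ensemble. We show that one integration by parts, combined with the positivity of the Poisson kernel, bounds such moments uniformly in the number of particles, up to the sharp Gaussian threshold. The limit is then a Gaussian integral. The same computation gives the central limit theorem for linear statistics, and it requires the curve and the potential to be $C^{6,\alpha}$ instead of $C^{11,\alpha}$.
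\end{abstract}

\section{Introduction}

Let $\gamma\subset\C$ be a rectifiable Jordan curve, let $V:\gamma\to\R$ be continuous and fix $\beta>0$. A configuration of $n$ particles on $\gamma$ has energy
\[
\mathcal{H}_n^V(z_1,\dots,z_n)=\sum_{1\le j\neq l\le n}\log\frac{1}{|z_j-z_l|}+n\sum_{j=1}^nV(z_j).
\]
The Coulomb gas on $\gamma$ in the potential $V$ is the probability measure on $\gamma^n$ proportional to $e^{-\frac\beta2\mathcal{H}_n^V}\prod_j|dz_j|$. We denote its expectation by $\E_{n,\beta}^{\gamma,V}$ and its partition function by
\[
Z_{n,\beta}^{\gamma,V}=\frac1{n!}\int_{\gamma^n}e^{-\frac\beta2\mathcal{H}_n^V(z_1,\dots,z_n)}\prod_{j=1}^n|dz_j|.
\]
To leading order the gas is described by the \textit{weighted equilibrium measure} $\mu_{\gamma,V}$, the probability measure on $\gamma$ that minimizes
\[
I_{\gamma,V}[\mu]=\iint\log\frac1{|z-z'|}\,d\mu(z)\,d\mu(z')+\int V\,d\mu.
\]
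As in \cite{JW}, we work in the one-cut regime.

\begin{assum}\label{ass}
We have $d\mu_{\gamma,V}=w_{\gamma,V}|dz|$, where $w_{\gamma,V}>0$ on $\gamma$.
\end{assum}

For the curves and potentials considered here the density has a continuous version (see the proof of Proposition \ref{reg}), and $w_{\gamma,V}$ always means this version.
\medbreak

The first problem is to expand the free energy $\log Z_{n,\beta}^{\gamma,V}$ through its constant term. Such expansions were predicted by Wiegmann and Zabrodin \cite{WZ}. For $V=0$ they were proved by Johansson \cite{J22} at $\beta=2$ and by Courteaut and Johansson \cite{CJ} at every $\beta>0$. Courteaut, Johansson and Viklund \cite{CJV} treated Jordan arcs by means of the equilibrium parametrization. Johansson and Wolfs \cite{JW} extended this parametrization to external potentials and obtained the expansion for Jordan curves under Assumption \ref{ass}. The purpose of this paper is to give a simpler proof of their theorem.
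\medbreak

The second problem is the central limit theorem for linear statistics. On the unit circle $\T$ with $V=0$ the gas is the circular $\beta$-ensemble, for which many proofs are known, see \cite{J88,JM,Webb,Lambert,Li}. For curves we refer to \cite{J88,J22,CJ,JW}.

In \cite{JW} the first problem is reduced to the second. The circular ensemble is joined to the gas on $\gamma$ by a family of interpolating gases, a central limit theorem with uniform bounds is proved for each of them, and the result is integrated along the family. This involves solving a master equation and estimating its solution, comparing the Grunsky kernel with the logarithmic kernel, and localizing the particles near the Fekete points.
\medbreak

None of these steps occurs below. We work with the circular ensemble only. Relative to it, the gas on $\gamma$ has a density that is the exponential of a quadratic polynomial in the power sums, and the whole difficulty is to show that this density is uniformly integrable. We deduce this from the loop equation and a pointwise inequality, Proposition \ref{key}. This inequality and the resulting bound, Proposition \ref{moment}, are the new ingredients.

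The other ingredients have known sources. Transporting a gas to a reference ensemble, where it becomes a quadratic perturbation, is the method of Shcherbina \cite{Shch} on the real line and of Johansson \cite{J22} on curves at $\beta=2$. Both linearize the perturbation with auxiliary Gaussian variables, which we do not need. The use of loop equations for central limit theorems goes back to \cite{J98}; see \cite{Webb,Lambert} for the circle. Bourgade, Mody and Pain \cite{BMP} obtained sharp-order moment bounds by testing loop equations against powers of the Stieltjes transform and its conjugate, and our choice of test function is in the same spirit.

\section{Main results}

We write $\mu=\mu_{\gamma,V}$, $w=w_{\gamma,V}$ and $\ell^2=\ell^2(\Z_{\neq0};\R)$. The definitions in this section are those of \cite{JW}.

Fix a point $z_e(1)\in\gamma$. The \textit{equilibrium parametrization} $z_e:\T\to\gamma$ is determined by requiring that the positively oriented arc from $z_e(1)$ to $z_e(e^{it})$ has $\mu$-measure $t/2\pi$ for $0\le t<2\pi$. It pushes $|du|/2\pi$ forward to $\mu$. Put
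\[
\psi_k(e^{it})=\frac{\cos kt}{\sqrt k},\qquad \psi_{-k}(e^{it})=\frac{\sin kt}{\sqrt k},\qquad k\ge1,
\]
and
\[
\mathcal{G}(u,v)=\log\left|\frac{u-v}{z_e(u)-z_e(v)}\right|+\frac12V(z_e(u))+\frac12V(z_e(v)),\qquad u,v\in\T.
\]
The \textit{weighted Grunsky operator} is the real symmetric matrix $K_\T^{\gamma,V}=(K_{kl})_{k,l\neq0}$ defined by
\begin{equation}\label{Gexp}
\mathcal{G}(u,v)=I_{\gamma,V}[\mu]+\sum_{k,l\neq0}K_{kl}\,\psi_k(u)\psi_l(v).
\end{equation}
In Section \ref{sec:par} we check that this expansion exists, that $K_\T^{\gamma,V}$ is of trace class on $\ell^2$, and that $I+K_\T^{\gamma,V}$ is strictly positive.

For a continuous $f:\gamma\to\R$, let $f_{\rm ext}$ be its bounded continuous extension to $\C$ that is harmonic off $\gamma$. The Dirichlet inner product and energy are
\[
\Dir(f,g)=\frac1{4\pi}\int_{\C\setminus\gamma}\nabla f_{\rm ext}\cdot\nabla g_{\rm ext}\,dx\,dy,\qquad \Dir(f)=\Dir(f,f).
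\]
Finally, the \textit{normalized partition function} is
\[
\bar Z_{n,\beta}^{\gamma,V}=Z_{n,\beta}^{\gamma,V}\exp\left(\frac\beta2n^2I_{\gamma,V}[\mu]+\Big(1-\frac\beta2\Big)n\int\log w\,d\mu\right).
\]
In particular, $\bar Z_{n,\beta}^{\T,0}=(2\pi)^{(\frac\beta2-1)n}Z_{n,\beta}^{\T,0}$. Throughout, $\alpha\in(0,1)$.

\begin{thm}\label{PF}
Suppose that the Jordan curve $\gamma$ and the potential $V$ are of class $C^{6,\alpha}$ and that Assumption \ref{ass} holds. Then, for every $\beta>0$,
\[
\lim_{n\to\infty}\log\frac{\bar Z_{n,\beta}^{\gamma,V}}{\bar Z_{n,\beta}^{\T,0}}
=-\frac12\log\det(I+K_\T^{\gamma,V})+\frac12\bigg(\sqrt{\frac2\beta}-\sqrt{\frac\beta2}\bigg)^2\Dir(\log w_{\gamma,V}).
\]
\end{thm}

This is \cite[Thm. 2.1]{JW}, where $\gamma$ and $V$ are assumed to be $C^{11,\alpha}$. The next result comes out of the same computation.

\begin{thm}\label{CLT}
Under the hypotheses of Theorem \ref{PF}, every real $g\in C^3(\gamma)$ satisfies
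\[
\lim_{n\to\infty}\log\E_{n,\beta}^{\gamma,V}\Big[e^{\sum_{j}g(z_j)-n\int g\,d\mu}\Big]
=\Big(1-\frac2\beta\Big)\Dir(g,\log w_{\gamma,V})+\frac1\beta\Dir(g).
\]
\end{thm}

This is \cite[Thm. 2.3]{JW}, where $\gamma$ and $V$ are $C^{7,\alpha}$ and $g$ is $C^{4,\alpha}$. The proofs use no result on Coulomb gases or random matrices. Apart from textbook probability and operator theory, they rely only on the two classical facts stated at the start of the next section.

\section{Equilibrium parametrization}\label{sec:par}

This section is deterministic, and the hypotheses of Theorem \ref{PF} are in force. Its statements have counterparts in \cite{CJ,JW}, but we prove everything that we use.

\subsection{Existence and regularity}

Write $U^\sigma(z)=\int\log|z-z'|^{-1}d\sigma(z')$ for the logarithmic potential of a measure $\sigma$, so that $-\Delta U^\sigma=2\pi\sigma$. We need the following two facts.
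\medbreak

\noindent\textit{Frostman's theorem.} Since $V$ is continuous and $\mu$ has support $\gamma$, the potential $U^\mu$ is continuous on $\C$ and
\begin{equation}\label{frost}
U^\mu(z)+\frac12V(z)+\frac12\int V\,d\mu=I_{\gamma,V}[\mu],\qquad z\in\gamma.
\end{equation}
See \cite[Thm. I.1.3 \& \S I.4]{ST}. (There are no exceptional points because a continuum is non-thin at each of its points, and continuity on $\C$ then follows from the continuity principle \cite[Thm. 3.8.3 \& 3.1.3]{Ransford}.)
\medbreak

\noindent\textit{Kellogg's theorem} \cite[Thm. 6.19]{GT}. Let $H:\C\to\R$ be continuous and harmonic off $\gamma$, with $H|_\gamma\in C^{m,\alpha}(\gamma)$ and $2\le m\le6$. Then $H$ is $C^{m,\alpha}$ up to $\gamma$ from either side. By Green's formula it follows that, as distributions,
\begin{equation}\label{jump}
-\Delta H=2\pi\rho\,|dz|,\qquad \rho=-\frac1{2\pi}\big(\partial_{\mathfrak n_+}H+\partial_{\mathfrak n_-}H\big)\in C^{m-1,\alpha}(\gamma),
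\end{equation}
where $\mathfrak n_\pm$ are the unit normals pointing into the two components of $\C\setminus\gamma$.
\medbreak

Derivatives of functions on $\T$ are taken with respect to the angle.

\begin{prop}\label{reg}
We have $\log w\in C^5(\gamma)$ and $\mathcal{G}\in C^5(\T^2)$. The map $z_e$ is a $C^6$ diffeomorphism, and
\begin{equation}\label{speed}
|z_e'|=\frac1{2\pi\,w\circ z_e},\qquad \mathcal{G}(u,u)=-\log|z_e'(u)|+V(z_e(u)).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{frost}, we may apply \eqref{jump} to $H=U^\mu$ with $m=6$. Hence $\mu$ has a density $w\in C^{5,\alpha}(\gamma)$, which is positive by assumption. Let $\sigma:\R\to\gamma$ be the positively oriented arc-length parametrization with $\sigma(0)=z_e(1)$. Then $T(r)=2\pi\int_0^rw(\sigma(s))\,ds$ is a $C^6$ diffeomorphism of $\R$, and $z_e(e^{it})=\sigma(T^{-1}(t))$. This proves the claims about $z_e$. The function
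\[
\frac{z_e(e^{is})-z_e(e^{it})}{s-t}=\int_0^1z_e'(e^{i(t+r(s-t))})\,dr
\]
is $C^5$ and does not vanish for $|s-t|<2\pi$. The same holds with $z_e$ replaced by the identity, and the claims about $\mathcal{G}$ follow.
\end{proof}

\subsection{Grunsky operator}

\begin{prop}\label{decay}
The expansion \eqref{Gexp} holds, with
\begin{equation}\label{Kdecay}
\sum_{k,l\neq0}k^4l^4K_{kl}^2<\infty.
\end{equation}
Likewise, every real $h\in C^3(\gamma)$ has an expansion
\begin{equation}\label{hexp}
h\circ z_e=\int h\,d\mu+\sum_{k\neq0}h_k\psi_k,\qquad \sum_{k\neq0}k^4h_k^2<\infty.
\end{equation}
Both expansions converge absolutely and uniformly, and $K_\T^{\gamma,V}$ is of trace class.
\end{prop}

\begin{proof}
The functions $1$ and $\phi_k=\sqrt{2|k|}\,\psi_k$, $k\neq0$, form an orthonormal basis of $L^2(\T,|du|/2\pi)$. Since $\int_\T\log|u-v|\,|dv|=0$, identity \eqref{frost} says that $\mathcal{G}(u,\cdot)$ has mean $I_{\gamma,V}[\mu]$ for every $u$. By symmetry, the Fourier series of $\mathcal{G}-I_{\gamma,V}[\mu]$ therefore has the form $\sum_{k,l\neq0}G_{kl}\phi_k(u)\phi_l(v)$. This is \eqref{Gexp} with $K_{kl}=2|kl|^{1/2}G_{kl}$. Parseval's identity for the fifth derivatives of $\mathcal{G}$ gives
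\[
\sum_{k,l\neq0} k^4l^4K_{kl}^2\le2\sum_{k,l\neq0}(k^{10}+l^{10})G_{kl}^2<\infty.
\]
Parseval's identity for $(h\circ z_e)'''$ gives \eqref{hexp} in the same way. By the Cauchy--Schwarz inequality, $\sum|K_{kl}|$ and $\sum|h_k|$ are finite, which proves the last assertion.
\end{proof}

We write $\vec h=(h_k)_{k\neq0}$. The next result identifies the Dirichlet energy and yields the strengthened Grunsky inequality at the same time.

\begin{prop}\label{dirichlet}
Let $K=K_\T^{\gamma,V}$. There is $\kappa\in(0,1)$ such that $K\ge-\kappa I$, and every real $h\in C^3(\gamma)$ satisfies
\begin{equation}\label{energy}
\langle\vec h,(I+K)^{-1}\vec h\rangle=2\,\Dir(h).
\end{equation}
\end{prop}

\begin{proof}
Let $\rho$ be given by \eqref{jump} for $H=h_{\rm ext}$ and $m=2$. As $H$ is bounded and harmonic near infinity, $\nabla H=O(|z|^{-2})$ there. Green's formula on the two sides of $\gamma$ thus gives
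\begin{equation}\label{green}
\int_\gamma\rho\,|dz|=0,\qquad\int_\gamma h\rho\,|dz|=2\,\Dir(h).
\end{equation}
The function $H-U^{\rho|dz|}$ is bounded, continuous and harmonic on $\C$, so it is constant.

Put $\tilde\rho=(\rho\circ z_e)|z_e'|$ and $x_k=\int_\T\psi_k\tilde\rho\,|dv|$. Then $x\in\ell^2$, because $\tilde\rho$ is continuous. We integrate
\[
\log\frac1{|z_e(u)-z_e(v)|}=\log\frac1{|u-v|}+\mathcal{G}(u,v)-\frac12V(z_e(u))-\frac12V(z_e(v))
\]
against $\tilde\rho(v)|dv|$, which has total mass zero. Using \eqref{Gexp} and the $L^2$-expansion $\log|u-v|^{-1}=\sum_{k\neq0}\psi_k(u)\psi_k(v)$, we obtain
\[
h\circ z_e=\text{const}+\sum_{k\neq0}\big((I+K)x\big)_k\,\psi_k.
\]
Together with \eqref{green}, this shows that
\[
(I+K)x=\vec h,\qquad\langle\vec h,x\rangle=2\,\Dir(h).
\]
Every finitely supported sequence equals $\vec h$ for some $h\in C^3(\gamma)$, so $I+K$ has dense range. Since $K$ is compact and self-adjoint, $I+K$ has a bounded inverse, and \eqref{energy} follows. By \eqref{energy} and density, the inverse is nonnegative. Hence $I+K\ge\delta I$ for some $\delta\in(0,1)$, and we take $\kappa=1-\delta$.
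\end{proof}

\section{Proofs of the main results}

\subsection{Strategy}

Let $\E_n=\E_{n,\beta}^{\T,0}$ be the expectation for the circular $\beta$-ensemble, and denote its particles by $\zeta_j=e^{i\theta_j}$. We write $\partial_j=\partial/\partial\theta_j$ and
\[
p_k=\sum_{j=1}^n\zeta_j^k\quad(k\in\Z),\qquad X_k=\sum_{j=1}^n\psi_k(\zeta_j)\quad(k\neq0).
\]
Thus $p_k=\sqrt k\,(X_k+iX_{-k})$ for $k\ge1$. The substitution $z_j=z_e(\zeta_j)$, carried out in Section \ref{sec:final}, reduces both main results to the following statement.

\begin{thm}\label{circle}
Let $K$ be a real symmetric matrix that satisfies \eqref{Kdecay} and $K\ge-\kappa I$ for some $\kappa\in(0,1)$. Let $b$ be a real sequence with $\sum_{k\neq0}k^4b_k^2<\infty$. Then
\[
\lim_{n\to\infty}\E_n\Big[e^{-\frac\beta2\langle X,KX\rangle+\langle b,X\rangle}\Big]
=\det(I+K)^{-\frac12}\exp\Big(\frac1{2\beta}\langle b,(I+K)^{-1}b\rangle\Big).
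\]
\end{thm}

The pairings on the left are absolutely convergent sums, since $|X_k|\le n$. The right-hand side is what one obtains when the $X_k$ are replaced by independent $\mathcal{N}(0,1/\beta)$ variables. To justify this replacement, we bound $\E_n[e^{tW}]$ for a damped version $W$ of the divergent sum $\sum_kX_k^2$. As $\kappa$ may be close to $1$, we need such a bound for every $t$ below the Gaussian threshold $\beta/2$.

\subsection{Proof of Theorem \ref{circle}}

\subsubsection{The loop equation}

The following standard identity is all that we need to know about the circular ensemble.

\begin{prop}\label{loop}
For every $k\ge1$ and every complex-valued $F\in C^1(\T^n)$,
\begin{equation}\label{loopeq}
\E_n\bigg[\bigg(\frac\beta2\Big(np_k+\sum_{m=1}^{k-1}p_mp_{k-m}\Big)+\Big(1-\frac\beta2\Big)kp_k\bigg)F\bigg]
=\E_n\bigg[i\sum_{j=1}^n\zeta_j^k\,\partial_jF\bigg].
\end{equation}
\end{prop}

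\begin{proof}
Since $\beta>0$, the weight $J=\prod_{j<l}|\zeta_j-\zeta_l|^\beta$ is absolutely continuous in each angle, with integrable partial derivatives. Hence $\sum_j\int\partial_j(\zeta_j^kFJ)\,d\theta=0$. We have $\sum_j\partial_j\zeta_j^k=ikp_k$ and $\partial_j\log|\zeta_j-\zeta_l|=\frac i2\frac{\zeta_j+\zeta_l}{\zeta_j-\zeta_l}$. Symmetrizing in $j$ and $l$ gives
\[
\sum_j\zeta_j^k\,\partial_j\log J=\frac{i\beta}4\sum_{j\neq l}(\zeta_j+\zeta_l)\frac{\zeta_j^k-\zeta_l^k}{\zeta_j-\zeta_l}
=\frac{i\beta}2\Big(np_k+\sum_{m=1}^{k-1}p_mp_{k-m}-kp_k\Big).
\]
Insert these expressions and divide by $i$.
\end{proof}

\subsubsection{Exponential moments}

Fix $\eps\in(0,1]$ and let $a_k=(1+\eps|k|)^{-4}$. Define
\begin{gather*}
W=\sum_{k\ge1}a_k\frac{|p_k|^2}k=\sum_{k\neq0}a_kX_k^2,\qquad Q=\sum_{k\ge1}a_k|p_k|^2,\\
A=\re\sum_{k\ge1}a_k\bar p_k\Big(np_k+\sum_{m=1}^{k-1}p_mp_{k-m}\Big).
\end{gather*}
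These series converge uniformly on $\T^n$, because $|p_k|\le n$. For the same reason $W$ is $C^1$, with
\begin{equation}\label{gradW}
\partial_jW=2\re\Big(i\sum_{k\ge1}a_k\bar p_k\zeta_j^k\Big)=2\im\sum_{k\ge1}a_kp_k\bar\zeta_j^k.
\end{equation}
The quantity $A$ is what the loop equation produces when it is tested against $a_k\bar p_k$. Its cubic part need not be small, and we do not treat it as an error term. We use the following inequalities instead.

\begin{prop}\label{key}
At every point of $\T^n$,
\[
A\ge\frac n2\,Q\qquad\text{and}\qquad A\ge\frac12\sum_{j=1}^n(\partial_jW)^2.
\]
\end{prop}

\begin{proof}
Let $\nu$ be the rotation invariant probability measure on the open unit disc under which $|z|^2=e^{-\eps\tau}$, where $\tau>0$ has density $\tau^3e^{-\tau}/6$. Then
\begin{equation}\label{orth}
\int z^k\bar z^l\,d\nu=a_k\delta_{kl},\qquad k,l\ge0.
\end{equation}
Moreover $\int(1-|z|)^{-3}d\nu<\infty$, since $(1-|z|)^{-1}\le1+2/(\eps\tau)$. This justifies all termwise integrations below. Consider
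\[
S(z)=\sum_{k\ge1}p_kz^k,\qquad P_j(z)=1+2\re\sum_{k\ge1}(\zeta_jz)^k=\frac{1-|z|^2}{|1-\zeta_jz|^2}.
\]
Each $P_j\,d\nu$ is a probability measure, and
\begin{equation}\label{pos}
n+2\re S=\sum_{j=1}^nP_j\ge0.
\end{equation}
By \eqref{orth} and \eqref{gradW},
\[
Q=\int|S|^2d\nu,\qquad A=\re\int\bar S\,(nS+S^2)\,d\nu=\int|S|^2(n+\re S)\,d\nu,
\]
and $\partial_jW=2\int(\im S)\,P_j\,d\nu$. The first inequality follows, since $n+\re S\ge n/2$ by \eqref{pos}.

For the second, apply the Cauchy--Schwarz inequality with respect to $P_j\,d\nu$ and sum over $j$. By \eqref{pos}, this gives
\[
\sum_{j=1}^n(\partial_jW)^2\le\int4(\im S)^2(n+2\re S)\,d\nu.
\]
Every complex number $S$ satisfies
\[
4(\im S)^2(n+2\re S)=2|S|^2(n+\re S)-2\re(nS^2+S^3),
\]
as both sides equal $4ny^2+8xy^2$ for $S=x+iy$. The function $nS^2+S^3$ is holomorphic and vanishes at $0$, so its $\nu$-integral is zero. The last integral therefore equals $2A$.
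\end{proof}

The cancellation of the cubic terms is the classical identity $\int f^3=3\int f\tilde f^2$ for a real function $f$ of mean zero on a circle and its conjugate function $\tilde f$. Thanks to it, no constant is lost in the second inequality, and this is what leads to the threshold $\beta/2$.

\begin{prop}\label{moment}
We have $\sup_n\E_n[Q]<\infty$, and $\sup_n\E_n[e^{tW}]<\infty$ for every $t\in[0,\beta/2)$.
\end{prop}

\begin{proof}
For $s\in[0,t]$, let $\E_n^s[\,\cdot\,]=\E_n[\,\cdot\;e^{sW}]/\E_n[e^{sW}]$. Apply \eqref{loopeq} to $F=a_k\bar p_ke^{sW}$, sum over $k\ge1$ and take real parts. Using $i\sum_j\zeta_j^k\partial_j\bar p_k=nk$ and \eqref{gradW}, we find
\[
\E_n^s\bigg[\frac\beta2A-\frac s2\sum_{j=1}^n(\partial_jW)^2\bigg]
=n\sum_{k\ge1}ka_k+\Big(\frac\beta2-1\Big)\E_n^s\bigg[\sum_{k\ge1}ka_k|p_k|^2\bigg].
\]
Put $q=\E_n^s[Q]$ and $M=\sum_{k\ge1}k^2a_k$; both are finite. By Proposition \ref{key}, the left-hand side is at least $(\frac\beta2-s)\E_n^s[A]\ge(\frac\beta2-t)\frac n2q$. On the right, $|p_k|\le n$ and the Cauchy--Schwarz inequality give $\sum_{k\ge1}ka_k|p_k|^2\le n\sqrt{MQ}$. Since $\E_n^s[\sqrt Q]\le\sqrt q$, dividing by $n$ yields
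\[
\frac12\Big(\frac\beta2-t\Big)q\le M+\frac\beta2\sqrt{Mq}.
\]
Hence $q\le C$, where $C$ depends only on $\beta$, $t$ and $\eps$. The case $s=0$ is the first claim. Since $W\le Q$,
\[
\log\E_n[e^{tW}]=\int_0^t\E_n^s[W]\,ds\le Ct.\qedhere
\]
\end{proof}

\subsubsection{Derivation of the limit}

The next result is well known, see e.g.\ \cite{JM,Webb}. We include the usual loop equation argument, which is now very short.

\begin{prop}\label{fdd}
As $n\to\infty$, the finite-dimensional distributions of $(X_k)_{k\neq0}$ converge to those of a sequence $(\xi_k)_{k\neq0}$ of independent $\mathcal{N}(0,1/\beta)$ variables.
\end{prop}

\begin{proof}
Let $c\in\ell^2$ be finitely supported and write $L=\langle c,X\rangle=\sum_{l\neq0}f_lp_l$. Here $f_{-l}=\bar f_l$ and $2\sum_{l\neq0}|l||f_l|^2=\|c\|^2$. Put $\varphi_n(s)=\E_n[e^{isL}]$. For $F=e^{isL}$ we have
\[
i\sum_{j=1}^n\zeta_j^k\,\partial_jF=-isF\sum_{l\neq0}lf_l\,p_{k+l}.
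\]
Now $p_0=n$, whereas $\E_n[|p_m|^2]=O(1)$ for each fixed $m\neq0$ by Proposition \ref{moment}. Dividing \eqref{loopeq} by $\beta n/2$ therefore gives
\[
\E_n[p_ke^{isL}]=\frac{2is}\beta|k|f_{-k}\,\varphi_n(s)+O(1/n)
\]
for each $k\ge1$, locally uniformly in $s\in\R$. Conjugating and replacing $s$ by $-s$ gives the same formula for $k\le-1$. Consequently,
\[
\varphi_n'(s)=i\sum_{k\neq0}f_k\,\E_n[p_ke^{isL}]=-\frac{s\|c\|^2}\beta\varphi_n(s)+O(1/n).
\]
As $\varphi_n(0)=1$, it follows that $\varphi_n(s)\to e^{-s^2\|c\|^2/(2\beta)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circle}]
Set $\tilde K_{kl}=K_{kl}/\sqrt{a_ka_l}$ and $\tilde b_k=b_k/\sqrt{a_k}$. We have $1\le a_k^{-1}\le16k^4$, so $\tilde b\in\ell^2$. By \eqref{Kdecay} and dominated convergence, $\tilde K\to K$ in Hilbert--Schmidt norm as $\eps\to0$. We can thus fix $\eps$ and $\kappa'\in(\kappa,1)$ such that $\tilde K\ge-\kappa'I$. Choose $t\in(\beta\kappa'/2,\beta/2)$. The function
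\[
\Phi(y)=-\frac\beta2\langle y,\tilde Ky\rangle+\langle\tilde b,y\rangle
\]
is continuous on $\ell^2$, and for some constant $C$,
\begin{equation}\label{dom}
\Phi(y)\le t\|y\|^2+C,\qquad y\in\ell^2.
\end{equation}
Let $Y=(\sqrt{a_k}X_k)_{k\neq0}$ and $\eta=(\sqrt{a_k}\xi_k)_{k\neq0}$, which are random elements of $\ell^2$. The expectation in the theorem is $\E_n[e^{\Phi(Y)}]$, and $\|Y\|^2=W$.

Let $\Pi_N$ be the projection onto the coordinates $|k|\le N$. We have $\|Y-\Pi_NY\|^2\le Q/N$, whose expectation is $O(1/N)$ uniformly in $n$ by Proposition \ref{moment}. Together with Proposition \ref{fdd}, this shows that $Y\to\eta$ in distribution in $\ell^2$, see \cite[Thm. 3.2]{Bill}. Hence $e^{\Phi(Y)}\to e^{\Phi(\eta)}$ in distribution. Choose $r>1$ with $rt<\beta/2$. By \eqref{dom} and Proposition \ref{moment}, the variables $e^{\Phi(Y)}$ are bounded in $L^r$, and so they are uniformly integrable. Therefore
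\[
\lim_{n\to\infty}\E_n[e^{\Phi(Y)}]=\E[e^{\Phi(\eta)}].
\]

It remains to evaluate the right-hand side. With $K_N=\Pi_NK\Pi_N\ge-\kappa I$, a finite-dimensional Gaussian integral gives
\[
\E[e^{\Phi(\Pi_N\eta)}]=\det(I+K_N)^{-\frac12}\exp\Big(\frac1{2\beta}\langle\Pi_Nb,(I+K_N)^{-1}\Pi_Nb\rangle\Big).
\]
Let $N\to\infty$. On the left we may use dominated convergence, by \eqref{dom} and because $\E[e^{t\|\eta\|^2}]=\prod_{k\ge1}(1-2ta_k/\beta)^{-1}<\infty$. On the right, $K_N\to K$ in trace norm since $\sum|K_{kl}|<\infty$, so the determinants and the inverses converge.
\end{proof}

\subsection{Proof of Theorem \ref{PF} \& \ref{CLT}}\label{sec:final}

Let $g\in C^3(\gamma)$ be real. Put $K=K_\T^{\gamma,V}$ and
\[
h=g+\Big(\frac\beta2-1\Big)\log w\in C^3(\gamma).
\]
We substitute $z_j=z_e(\zeta_j)$. By the definition of $\mathcal{G}$ and its diagonal value \eqref{speed},
\[
\mathcal{H}_n^V(z_1,\dots,z_n)=\mathcal{H}_n^0(\zeta_1,\dots,\zeta_n)+\sum_{j,l=1}^n\mathcal{G}(\zeta_j,\zeta_l)+\sum_{j=1}^n\log|z_e'(\zeta_j)|.
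\]
By \eqref{Gexp}, the double sum equals $n^2I_{\gamma,V}[\mu]+\langle X,KX\rangle$. By \eqref{speed} and \eqref{hexp}, the last sum, the Jacobian and the linear statistic together contribute the factor
\[
\prod_{j=1}^n|z_e'(\zeta_j)|^{1-\frac\beta2}e^{g(z_j)}=(2\pi)^{(\frac\beta2-1)n}\exp\Big(n\int h\,d\mu+\langle\vec h,X\rangle\Big)
\]
to the integrand. The deterministic factors are exactly those in the normalizations, so for every $n$,
\[
\frac{\bar Z_{n,\beta}^{\gamma,V}}{\bar Z_{n,\beta}^{\T,0}}\;\E_{n,\beta}^{\gamma,V}\Big[e^{\sum_jg(z_j)-n\int g\,d\mu}\Big]
=\E_n\Big[e^{-\frac\beta2\langle X,KX\rangle+\langle\vec h,X\rangle}\Big].
\]
By Propositions \ref{decay} and \ref{dirichlet}, Theorem \ref{circle} applies with $b=\vec h$. In view of \eqref{energy}, the logarithm of the last display converges to
\begin{equation}\label{final}
-\frac12\log\det(I+K)+\frac1\beta\,\Dir\Big(g+\Big(\frac\beta2-1\Big)\log w\Big).
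\end{equation}
Taking $g=0$ proves Theorem \ref{PF}, because $\frac1\beta(\frac\beta2-1)^2=\frac12(\sqrt{2/\beta}-\sqrt{\beta/2})^2$. Subtracting the case $g=0$ from \eqref{final} leaves $\frac1\beta\Dir(g)+(1-\frac2\beta)\Dir(g,\log w)$, which proves Theorem \ref{CLT}.\qed

\begin{thebibliography}{99}

\bibitem{Bill} P. Billingsley, \textit{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, Optimal local law and central limit theorem for $\beta$-ensembles, \textit{Comm. Math. Phys.} 390 (2022).

\bibitem{CJ} K. Courteaut and K. Johansson, Partition function for the 2d Coulomb gas on a Jordan curve, \textit{Ann. Fenn. Math.} 50 (2025); arXiv:2304.09726.

\bibitem{CJV} K. Courteaut, K. Johansson and F. Viklund, Planar Coulomb gas on a Jordan arc at any temperature, arXiv:2504.19887.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

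\bibitem{JM} T. Jiang and S. Matsumoto, Moments of traces of circular beta-ensembles, \textit{Ann. Probab.} 43 (2015); arXiv:1102.4123.

\bibitem{J88} K. Johansson, On Szeg\H{o}'s asymptotic formula for Toeplitz determinants and generalizations, \textit{Bull. Sci. Math.} 112 (1988).

\bibitem{J98} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \textit{Duke Math. J.} 91 (1998).

\bibitem{J22} K. Johansson, Strong Szeg\H{o} theorem on a Jordan curve, in \textit{Toeplitz Operators and Random Matrices}, Oper. Theory Adv. Appl. 289, Birkh\"auser, 2022.

\bibitem{JW} K. Johansson and T. Wolfs, Limit theorems for Coulomb gases on a Jordan curve in an external potential, arXiv:2609.20675.

\bibitem{Lambert} G. Lambert, Mesoscopic central limit theorem for the circular $\beta$-ensembles and applications, \textit{Electron. J. Probab.} 26 (2021); arXiv:1902.06611.

\bibitem{Li} Y. Li, Gaussian limits for traces of circular beta-ensembles, arXiv:2610.01803.

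\bibitem{Ransford} T. Ransford, \textit{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{ST} E. B. Saff and V. Totik, \textit{Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{Shch} M. Shcherbina, Change of variables as a method to study general $\beta$-models: bulk universality, \textit{J. Math. Phys.} 55 (2014); arXiv:1310.7835.

\bibitem{Webb} C. Webb, Linear statistics of the circular $\beta$-ensemble, Stein's method, and circular Dyson Brownian motion, \textit{Electron. J. Probab.} 21 (2016); arXiv:1507.08670.

\bibitem{WZ} P. Wiegmann and A. Zabrodin, Dyson gas on a curved contour, \textit{J. Phys. A} 55 (2022).

\end{thebibliography}

\end{document}
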